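\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\Mo}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Commutator identities with two and three generators]{Commutator identities with two and three generators
and their nonlinear counterparts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commutator identities on associative algebras are described in terms of difference varieties. Scalar identities
are shown to exist with any number of generators except one and three, and the matrix identities with three
generators are listed. Every identity with two generators, whatever the genus of its spectral curve, is proved
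to be the linearization of an explicit quadratic system with a Lax pair. If central elements are allowed, every
ruled surface in $\mathbb P^3$ other than a cone gives an identity with three generators and a
(3+1)-dimensional system with the same properties.
\end{abstract}

\maketitle

\section{Introduction}

Any two elements $A$ and $B$ of an associative algebra satisfy
\begin{equation}\label{KP}
 4[A^{3},[A,B]]-3[A^{2},[A^{2},B]]-[A,[A,[A,[A,B]]]]=0.
\end{equation}
If $B$ depends on times $t_j$ so that $\partial_jB=[A^j,B]$, where $\partial_j=\partial/\partial t_j$,
then~\eqref{KP} is the linearized Kadomtsev--Petviashvili equation. Pogrebkov~\cite{P07} found several identities
of this kind and recovered from them, by a $\overline\partial$-dressing, nonlinear equations and their Lax pairs.
His paper ends with two problems. The first is to describe all commutator identities. The second is to find out
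whether there are identities with three generators, which were expected to produce equations in $3+1$
dimensions. The method was later applied to lattice equations~\cite{Toda,Hir}, hierarchies~\cite{P20} and
negative times~\cite{P21,P26}. In these works the identities are treated case by case, the spectral curves are
rational, and unique solvability of the $\overline\partial$-problem is assumed. In~\cite{P26} the nonlinear
counterpart of one identity is obtained only implicitly.

Relation~\eqref{KP} holds because $4p_1p_3-3p_2^2-p_1^4$ vanishes for $p_j=z^j-z'^j$, that is, on differences of
points of a space curve. Dispersion laws of this form are degenerate in the sense of Zakharov and
Schulman~\cite{ZSch80,ZSch88}, a connection noted in~\cite{Toda}. Difference surfaces also occur in recent work on
the three-soliton condition~\cite{3sol}.

In Sec.~2 we use this observation to solve both problems of~\cite{P07}. Theorem~\ref{th:prime} shows that
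commutator identities account for all constant-coefficient relations among commuting derivations of a prime
algebra. Theorem~\ref{th:gen} shows that three generators are impossible in the scalar case, and lists the
matrix cases in which they occur. In Sec.~3 we replace the case-by-case reconstruction by a general theorem. One
quadratic system, \eqref{sys2}, serves all identities with two generators, for spectral curves of any genus and
with any singularities (Theorem~\ref{th:2+1}). If the poles are simple, it yields an $N$-wave system whose
linearization has a power of the identity as its determinant (Theorem~\ref{th:det}). This gives a closed
nonlinear system for the identity of~\cite{P26} mentioned above. Finally, central elements lead to identities with
three generators and to (3+1)-dimensional systems, one for every ruled surface that is not a cone
(Theorem~\ref{th:3+1}).

Several tools are borrowed. The dressing argument is that of Zakharov and Shabat~\cite{ZS}, in the form given by
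Zakharov and Manakov~\cite{ZM}, who allowed arbitrary rational functions of the spectral parameter. Using the
coefficients of the dressing operator as unknowns goes back to Sato~\cite{Sato}. Lemma~\ref{lem:pencil} is the
known determinantal representation of a curve~\cite{LKMV,ES,SV}, and the backgrounds it provides are stationary
algebro-geometric solutions in the sense of~\cite{Kr77}. Lemma~\ref{lem:data} is an elementary variant of
Ehrenpreis's fundamental principle~\cite{Ehr}. Four-dimensional Lax pairs with a rational spectral parameter are
due to Belavin and Zakharov~\cite{BZ} and Ward~\cite{Ward}. For higher genus in $1+1$ dimensions
see~\cite{Kr02}. What Sec.~3 adds is that these tools realize an \emph{arbitrary} identity of the stated types as
the exact linearization of a finite polynomial system.

\section{Commutator identities and difference varieties}

\subsection{Description of the identities}
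All algebras are complex and unital, and all varieties are algebraic and irreducible. ``General'' means outside a
proper algebraic subset. Let $A_1,\dots,A_n$ be elements of a commutative algebra $\Oo$, and put
$\delta_j=\ad A_j$. A polynomial $P(p_1,\dots,p_n)$ is a \textbf{commutator identity} if $P(\delta)B=0$ for every
element $B$ of every associative algebra containing $\Oo$. We use three versions of this notion, the first two of
which are those of~\cite{P07}.
\begin{itemize}
\item \emph{Scalar case}: $\Oo$ has no zero divisors.
\item \emph{Matrix case}: $\Oo$ is a finite product of such algebras $\Oo_\alpha$ with units $I_\alpha$, and $B$ is
restricted to one block, $B=I_\alpha BI_\beta$.
\item \emph{Central case}: $\Oo$ is arbitrary, and a given subfield $\F\supset\C$ of $\Oo$ must be central in the
ambient algebra.
\end{itemize}
A polynomial $P$ is an identity if and only if
\begin{equation}\label{tensor}
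 P(A_1\otimes1-1\otimes A_1,\dots,A_n\otimes1-1\otimes A_n)=0
\end{equation}
in $M=\Oo\otimes\Oo$, $\Oo_\alpha\otimes\Oo_\beta$ or $\Oo\otimes_\F\Oo$, respectively. Indeed, $M$ acts on the
admissible $B$ by $(a\otimes b)B=aBb$, which gives sufficiency. For necessity take the algebra $\Oo\oplus M$, in
which $M$ is an $\Oo$-bimodule with zero product, and $B=1\otimes1\in M$.

In the scalar case let $X\subset\C^n$ be the variety defined by the polynomial relations among the $A_j$. We call
it the \textbf{spectrum}. By~\eqref{tensor}, the identities are exactly the polynomials that vanish on
\begin{equation}
 \Sigma=\overline{X-X}=\overline{\{x-y:\ x,y\in X\}} .
\end{equation}
In the matrix case the elements $A_jI_\alpha$ have spectrum $X_\alpha$, and $\Sigma$ is replaced by
$\Sigma_{\alpha\beta}=\overline{X_\alpha-X_\beta}$. Any varieties can occur as spectra.

One might hope for further identities from special realizations of the algebra, or from derivations that are not
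commutators. Recall that an algebra $R$ is prime if $aRb=0$ implies $a=0$ or $b=0$. Matrix algebras and algebras
of differential operators with polynomial coefficients are examples.

\begin{theorem}\label{th:prime}
Let $\delta_1,\dots,\delta_n$ be commuting derivations of a prime algebra $R$. Then there are a field
$\F\supset\C$ and a commutative algebra $\Oo=\F[A_1,\dots,A_n]$ such that $P(\delta)=0$ on $R$ if and only
if~\eqref{tensor} holds in $\Oo\otimes_\F\Oo$.
\end{theorem}

\begin{proof}
Let $R'$ be the algebra of polynomials $\sum r_\nu A^\nu$ with $r_\nu\in R$, where the $A_j$ commute and
$[A_j,r]=\delta_jr$. It is prime: if $fRg=0$ with $f,g\ne0$, then the lexicographically leading coefficients
satisfy $f_0Rg_0=0$, which is impossible. The operator $\ad A_j$ acts on $R'$ by applying $\delta_j$ to the
coefficients. Hence $P(\delta)=0$ on $R$ if and only if $P(\ad A)=0$ on $R'$.

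We now use Martindale's theorem (\cite{Mart}; see also~\cite[Ch.~7]{Bresar}). A prime algebra $R'$ embeds in its
central closure $\F R'$, where $\F$ is a central field, and for $a_i,b_i\in\F R'$ one has $\sum a_ixb_i=0$ for all
$x\in R'$ if and only if $\sum a_i\otimes_\F b_i=0$. It remains to take for $\Oo$ the subalgebra of $\F R'$
generated by $\F$ and the $A_j$.
\end{proof}

\subsection{Number of generators}
The \textbf{number of generators} is the largest number of algebraically independent $\delta_j$. It equals
$\dim\Sigma$. In the matrix case we take the maximum of $\dim\Sigma_{\alpha\beta}$ over all blocks. A variety is a
\emph{cylinder} if it is invariant under translations along some line. If $\Sigma$ is a cylinder, then after a
linear change of the $A_j$ the identities are generated by polynomials that do not involve $\delta_n$. Such a
generator is idle, so only non-cylindrical $\Sigma$ are of interest.

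\begin{theorem}\label{th:gen}
{\rm(a)} In the scalar case, a non-cylindrical $\Sigma$ of dimension $m\geq1$ exists if and only if $m\ne1,3$.

{\rm(b)} In the matrix case with at most three generators, $\Sigma_{\alpha\beta}$ is three-dimensional and
non-cylindrical if and only if the following holds. One of $X_\alpha$, $X_\beta$ is a non-cylindrical surface in a
translate of a three-dimensional linear space $E$. The other is a curve that is not a line and does not lie in a
translate of $E$.
\end{theorem}

\begin{proof}
We follow Terracini's argument for secant varieties. Let $T_x,T_y\subset\C^n$ be the tangent spaces of varieties
$X$ and $Y$ at smooth points. The differential of $(x,y)\mapsto x-y$ has image $T_x+T_y$. Hence
$\dim(T_x+T_y)\le\dim\overline{X-Y}$, and for general $(x,y)$ the space $T_x+T_y$ is the tangent space of
$\overline{X-Y}$. If the general tangent spaces of a variety contain a fixed $\xi\neq0$, then its ideal is stable
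under differentiation along $\xi$, so the variety is a cylinder. If $X$ or $Y$ is a cylinder, so is
$\overline{X-Y}$.

Suppose that $X$ is not a cylinder and $\dim\overline{X-X}\le3$. We claim that $X$ is a point, a curve, or a surface
in an affine three-space. The equality $\dim X=\dim\overline{X-X}>0$ is impossible, since all $T_x$ would then
coincide. So we need only consider $\dim X=2$ and $\dim\overline{X-X}=3$. Then the projective lines $\mathbb P(T_x)$
meet pairwise, so they have a common point or lie in a common plane. In the first case $X$ would be a cylinder.
In the second, $X$ lies in an affine three-space, as claimed.

(a) In the three cases of the claim, $\Sigma$ is a point, a surface, or a three-dimensional linear space. The last
is a cylinder, so $m\ne1,3$. For existence, note that a hypersurface is a cylinder exactly when the partial
derivatives of its irreducible equation are linearly dependent. Thus~\eqref{KP} gives $m=2$. For commuting
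$C_1,C_2,C_3$, the six elements $C_iC_j$ have as spectrum the symmetric $3\times3$ matrices of rank at most one.
Here $\Sigma$ consists of the singular symmetric matrices, and the identity is
\begin{equation}
 \det\bigl(\ad(C_iC_j)\bigr)_{i,j=1}^{3}\,B=0 .
\end{equation}
The six cofactors are linearly independent, so $m=5$ occurs. A product of spectra gives the product of the
varieties $\Sigma$, and a product of non-cylinders is not a cylinder. This yields every $m\neq1,3$.

(b) Let $\Sigma_{\alpha\beta}$ be three-dimensional and non-cylindrical. The claim applies to both spectra. So one
of them, $X$, is a non-cylindrical surface in a translate of some $E$, and the other, $Y$, is a non-cylindrical
curve or surface. The variety $Y$ does not lie in a translate of $E$, for then $\Sigma_{\alpha\beta}$ would be such
a translate. Suppose that $Y$ is a surface, lying in a translate of a three-space $E'\ne E$. Then $T_x\cap T_y$ is
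a nonzero subspace of $H=E\cap E'$, and $\dim H\le2$. The general $T_x$ and $T_y$ do not contain $H$, since $X$ and
$Y$ are not cylinders. Hence $T_x\cap H=T_y\cap H$ is a line independent of $x$, a contradiction.

Conversely, let $X$ be a surface and $Y$ a curve as in the statement. For general $y$ we have $T_y\not\subset E$,
so $\dim\overline{X-Y}=3$. Suppose that a fixed $\xi\neq0$ lies in the general $T_x+T_y$. If $\xi\in E$, then
$\xi\in T_x$ and $X$ is a cylinder. If $\xi\notin E$, then $T_y\subset T_x\oplus\C\xi$ for general $x$. These $T_x$
have no common nonzero vector, so $T_y=\C\xi$ and $Y$ is a line. Both cases are excluded.
\end{proof}

The simplest case of (b) is a paraboloid and a parabola. For commuting $A$ and $C$ put
\[
 A_1=AI_1,\quad A_2=CI_1,\quad A_3=AI_2,\quad A_4=(A^2+C^2)I_1-A^2I_2 .
\]
Then every off-diagonal $2\times2$ matrix $B$ satisfies
\begin{equation}\label{schr}
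 (I_1-I_2)[A_4,B]=\sum_{j=1}^{3}[A_j,[A_j,B]] .
\end{equation}
This is the linear Schr\"odinger equation in $3+1$ dimensions. Another source of three generators is considered in
Sec.~\ref{sec:3+1}.

\section{Nonlinear systems generated by the identities}

\subsection{Matrix realization and spectral data}
Let $\Gamma$ be a compact connected Riemann surface of genus $g$. Let $k$ be a nonconstant meromorphic function on
it, with pole divisor $D$ of degree $N$. For a divisor $E$ we write $H(E)$ for the space of meromorphic $f$ with
$(f)+E\geq0$.

\begin{lemma}\label{lem:pencil}
There is a column $\psi$ of $N$ meromorphic functions with the following properties. For every $f\in H(D)$ there
are constant matrices $a$, $c$ with $f\psi=(ak+c)\psi$. For all but finitely many $\kappa\in\C$ the vectors
$\psi(z)$, $z\in k^{-1}(\kappa)$, form a basis of $\C^N$. If the poles of $k$ are simple, the values of $\psi/k$ at
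the poles also form a basis.
\end{lemma}

\begin{proof}
A general divisor $E$ of degree $g-1$ has $H(E)=0$, and we can take it disjoint from $D$. By the Riemann--Roch
theorem, $\dim H(E+mD)=mN$ for $m\ge0$. Let the entries of $\psi$ be a basis of $H(E+D)$. If $\chi$ and $k\chi$
both lie in $H(E+D)$, then $\chi\in H(E)=0$. Hence $H(E+2D)=H(E+D)\oplus kH(E+D)$, which gives $a$ and $c$. Let
$D_\kappa$ be an unramified fibre of $k$ disjoint from $E$. A combination of the entries of $\psi$ that vanishes on
$D_\kappa$ lies in $H(E+D-D_\kappa)\cong H(E)=0$. The same argument applies to $\psi/k$ and $\kappa=\infty$.
\end{proof}

Let $\Gamma^\circ$ be $\Gamma$ without the poles and the exceptional fibres. On each fibre in $\Gamma^\circ$ let the
rows $\psi^*(z)$ form the basis dual to the $\psi(z)$. They are holomorphic on $\Gamma^\circ$, and
\begin{equation}\label{spec}
 a\kappa+c=\sum_{k(z)=\kappa}f(z)\,\psi(z)\psi^*(z).
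\end{equation}
So the matrices $a\kappa+c$ belonging to different $f$ commute. Taking $f=1$ shows that no entry of $\psi$ or
$\psi^*$ vanishes identically.

The next lemma supplies spectral data for a given solution of the linear equation. Let
$V=V_1\times\dots\times V_s$, where $V_i$ is a compact Riemann surface with the poles of a nonconstant function
$k_i$ removed. Let $p\colon V\to\C^{s+1}$ be a regular map whose image is dense in a hypersurface
$\Sigma=\{P=0\}$, with $P$ irreducible of degree $d$. On $Z=\{|k_1|=R_1,\dots,|k_s|=R_s\}$ let $\sigma$ be the
measure given by summing over the fibres of $(k_1,\dots,k_s)$ and averaging over the torus.

\begin{lemma}\label{lem:data}
Let $\varphi$ be an entire function of exponential type with $P(\partial)\varphi=0$. For all sufficiently large
$R_i$ there is $\rho\in L^\infty(Z)$ such that $\varphi(t)=\int_Ze^{t\cdot p}\rho\,d\sigma$.
\end{lemma}

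\begin{proof}
The functional $\Lambda(h)=(h(\partial)\varphi)(0)$ on polynomials vanishes on multiples of $P$. By the Cauchy
estimates, $|\Lambda(h)|\le C\sup_K|h|$ for some polydisc $K$. Choose linear coordinates
$(q,u)\in\C^s\times\C$ in which $P$ is monic of degree $d$ in $u$. Since $p$ is generically finite, there is a
polynomial $Q(q)\not\equiv0$ such that over $\{Q\neq0\}$ the roots $u$ of $P$ are simple and $p$ is finite and
surjective. Choose a torus $\mathbb T=\{|q_i|=r_i\}$ with $1\ll r_1\ll\dots\ll r_s$. Then $Q\ne0$ on $\mathbb T$,
and the polydisc of $\mathbb T$ contains the projection of $K$. Let $K'$ be the part of $\Sigma$ over $\mathbb T$.

Write $h\equiv\sum_{i<d}h_i(q)u^i$ modulo $P$. The maximum principle and Lagrange interpolation in $u$ give
\[
 |\Lambda(h)|\le C_1\max_i\sup_{\mathbb T}|h_i|\le C_2\sup_{K'}|h| .
\]
The set $p^{-1}(K')$ is compact, so it lies in $\{|k_i|\le R_i/2\}$ for large $R_i$. The sum of $|h\circ p|$ over
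the fibre above $(\kappa_1,\dots,\kappa_s)$, with multiplicities, is subharmonic in each $\kappa_i$. Poisson's
inequality therefore gives $\sup_{K'}|h|\le3^s\int_Z|h\circ p|\,d\sigma$. By the Hahn--Banach theorem,
$\Lambda(h)=\int_Z(h\circ p)\rho\,d\sigma$ with bounded $\rho$. So the two sides of the required formula have the
same Taylor coefficients.
\end{proof}

\subsection{(2+1)-dimensional systems}
With two generators, any three of the $\delta_j$ satisfy an identity, so we take $n=3$. By the claim in the proof of
Theorem~\ref{th:gen}, a non-cylindrical surface $\Sigma$ or $\Sigma_{\alpha\beta}$ is then a difference of two
curves. So let $X,X'\subset\C^3$ be any curves such that $\Sigma=\overline{X-X'}$ is a surface. The scalar case is
$X=X'$. Let $P$ be the irreducible equation of $\Sigma$, and let $d=\deg P$.

If $X=X'$, let $\Gamma$ be the compact Riemann surface of $X$. Otherwise let $\Gamma$ be the disjoint union of the
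Riemann surfaces of the two curves. We regard $A=(A_1,A_2,A_3)$ as functions on $\Gamma$. After a general linear
change of the $A_j$, and so of the times, $k=A_1$ has at every point the largest pole order of the three.
Applying Lemma~\ref{lem:pencil} to each component, we obtain commuting block-diagonal matrices
\begin{equation}
 U_j(k)=a_jk+c_j,\qquad U_j\psi=A_j\psi,\qquad \psi^*U_j=A_j\psi^*,\qquad j=2,3 .
\end{equation}
Here $\psi(z)$ and $\psi^*(z)$ are extended by zero to the other block, if there is one. In particular,
\begin{equation}\label{comm}
 [a_2,a_3]=0,\qquad [a_2,c_3]=[a_3,c_2],\qquad [c_2,c_3]=0 .
\end{equation}
The \emph{main block} of a matrix has the rows of $X$ and the columns of $X'$. If $X=X'$, it is the whole matrix.

Put $D_j=\partial_j-a_j\partial_1$. For matrices $w_1,\dots,w_{d+1}$ consider the system
\begin{equation}\label{sys2}
 D_jw_m-[a_j,w_{m+1}]-[c_j,w_m]+[a_j,w_1]w_m=0,\qquad j=2,3,\quad 1\le m\le d,
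\end{equation}
and the operators
\begin{equation}
 L_j=D_j-c_j+[a_j,w_1],\qquad j=2,3 .
\end{equation}
Linearization always refers to the zero solution.

\begin{theorem}\label{th:2+1}
{\rm(a)} On every solution of~\eqref{sys2} the operators $L_j$ commute.

{\rm(b)} The linearized system implies that $P(\partial)$ annihilates the main block of $w_1$.

{\rm(c)} Fix an entry of the main block and a bounded domain of times. Let $\varphi$ be any entire solution of
exponential type of $P(\partial)\varphi=0$. Then the nonlinear system has a solution in this domain that is
holomorphic in $t$ and in a small parameter $\varepsilon$, vanishes at $\varepsilon=0$, and has the chosen entry of
$w_1$ equal to $\varepsilon\varphi+O(\varepsilon^2)$.

{\rm(d)} If $\Sigma$ is not a cylinder, the nonlinearity cannot be removed. That is, no formal substitution
$w=v+Q(v)+\cdots$, with $Q$ a quadratic differential polynomial with constant coefficients, takes all solutions of
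the linearized system to solutions of the nonlinear one.
\end{theorem}

\begin{proof}
(a) Write $w=w_1$ and $G_j=D_jw-[c_j,w]+[a_j,w]w$. By~\eqref{comm} the coefficient of $\partial_1$ in $[L_2,L_3]$
vanishes, and
\begin{align}
 [L_2,L_3]&=D_2[a_3,w]-D_3[a_2,w]+\bigl[[a_2,w]-c_2,[a_3,w]-c_3\bigr]\nonumber\\
 &=[a_3,G_2]-[a_2,G_3].\label{zc}
\end{align}
For $m=1$, Eq.~\eqref{sys2} says that $G_j=[a_j,w_2]$. So~\eqref{zc} vanishes.

(b) Let $S$ be the shift $w_m\mapsto w_{m+1}$. Put $T_1=\partial_1$ and
\begin{equation}\label{T}
 T_jw=U_j(S+\partial_1)w-wU_j(S)=a_j\partial_1w+[a_j,Sw]+[c_j,w],\qquad j=2,3 .
\end{equation}
The linearized system is $\partial_jw_m=(T_jw)_m$ for $m\le d$. The $T_j$ are polynomials in $S$ and $\partial_1$,
and they preserve the main block. Substitute general numbers $S=\kappa'$ and $\partial_1=\kappa-\kappa'$. Let $z$
and $z'$ run over the points of $X$ and $X'$ above $\kappa$ and $\kappa'$. The matrices $\psi(z)\psi^*(z')$ then form
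a basis of the main block, and they are eigenvectors of $T_j$ with eigenvalues $A_j(z)-A_j(z')$. Hence on this
block the $T_j$ commute and $P(T)=0$ identically. Each $T_j$ has degree at most one in $S$, so induction gives
$\partial^\nu w_1=(T^\nu w)_1$ for $|\nu|\le d$. This proves (b).

(c) For $z,z'\in\Gamma^\circ$ put $\kappa=k(z)$, $\kappa'=k(z')$ and
\begin{equation}\label{b}
 b=\psi(z)\psi^*(z')\,e^{t\cdot(A(z)-A(z'))} .
\end{equation}
Then $\partial_1b=(\kappa-\kappa')b$ and $\partial_jb=U_j(\kappa)b-bU_j(\kappa')$. Let $\mu$ be a complex measure on
$Z_1\times Z_2$, where $Z_1,Z_2\subset\Gamma^\circ$ are compact and $k(Z_1)\cap k(Z_2)=\varnothing$. From now on $k$
also denotes a complex variable. We define the dressing matrix $W(k,t)$ by
\begin{equation}\label{int}
 W=1+\varepsilon\Ko W,\qquad (\Ko W)(k)=\int\frac{W(\kappa)\,b}{k-\kappa'}\,d\mu(z,z').
\end{equation}
This is the integral form of the $\overline\partial$-problem of~\cite{P07}. The operator $\Ko$ is bounded on
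continuous matrix functions on $k(Z_1)$ and is entire in $t$. For bounded $t$ and small $\varepsilon$ the Neumann
series gives a unique solution, holomorphic in $(t,\varepsilon)$. Equation~\eqref{int} extends it to all
$k\notin k(Z_2)$. At infinity,
\[
 W=1+\sum_{m\ge1}w_mk^{-m},\qquad w_1=\varepsilon\int W(\kappa)\,b\,d\mu .
\]
Let $\Mo_jW=D_jW-[U_j(k),W]$. We have $U_j(k)-U_j(\kappa')=(k-\kappa')a_j$ and
$U_j(k)+(\kappa-\kappa')a_j=U_j(\kappa)+(k-\kappa')a_j$. Therefore
\[
 \Mo_j\frac{W(\kappa)\,b}{k-\kappa'}=\frac{(\Mo_jW)(\kappa)\,b}{k-\kappa'}-[a_j,W(\kappa)\,b].
\]
Integration gives $\Mo_jW=-[a_j,w_1]+\varepsilon\Ko\Mo_jW$. The operator $\Ko$ commutes with left multiplication by
matrices independent of $k$. So uniqueness implies
\begin{equation}\label{sato}
 \Mo_jW+[a_j,w_1]W=0 .
\end{equation}
The coefficient of $k^{-m}$ in~\eqref{sato} is~\eqref{sys2}. Equation~\eqref{sato} also shows that the Jost solution
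$W(k(z))\psi(z)e^{t\cdot A(z)}$ is annihilated by $L_2$ and $L_3$.

Now apply Lemma~\ref{lem:data} to $p=A(z)-A(z')$. If $(i,l)$ is the chosen entry, take $R_1\ne R_2$ such that
$Z=Z_1\times Z_2$ lies in $\Gamma^\circ\times\Gamma^\circ$ and $\psi_i(z)\psi^*_l(z')\ne0$ on $Z$. For
$d\mu=\rho\,d\sigma/(\psi_i(z)\psi^*_l(z'))$ we get $(w_1)_{il}=\varepsilon\varphi+O(\varepsilon^2)$.

(d) Let $\varepsilon\mu$ consist of masses $\varepsilon_1$ and $\varepsilon_2$ at $(z_1,z_1')$ and $(z_2,z_2')$,
where $z_1,z_1',z_2$ belong to $X$ and $z_2'$ to $X'$. Let $b_1$, $b_2$ be the corresponding waves~\eqref{b}, with
frequencies $p^{(1)}$, $p^{(2)}$. By~\eqref{int}, the coefficient of $\varepsilon_1\varepsilon_2$ in $w_1$ is
\begin{equation}\label{second}
 \frac{b_1b_2}{\kappa_2-\kappa_1'}+\frac{b_2b_1}{\kappa_1-\kappa_2'} .
\end{equation}
For general points, $P(p^{(1)}+p^{(2)})\ne0$. Otherwise $\Sigma$ would be invariant under a nonzero translation, and
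would be a cylinder.

Suppose that a substitution exists, and apply it to the first-order part of our solution. In the two resulting
solutions, the coefficients of $\varepsilon_1\varepsilon_2$ differ by a plane wave of frequency $p^{(1)}+p^{(2)}$
that solves the linearized system. By (b), they agree in the main block of $w_1$. Now let $z_2\to z_1'$. The
coefficient produced by $Q$ stays bounded. But the main block of~\eqref{second} is unbounded, because
$\psi^*(z_1')\psi(z_1')=1$. This is a contradiction.
\end{proof}

\subsubsection{Simple poles}
If the $A_j$ have only simple poles, the auxiliary unknowns $w_2,\dots,w_{d+1}$ are not needed. By the last statement
of Lemma~\ref{lem:pencil} we can choose $\psi$ so that $a_j=\diag(\alpha_{ji})$, where $\alpha_{ji}$ is the value of
$A_j/A_1$ at the $i$th pole. The vectors $\alpha_i=(1,\alpha_{2i},\alpha_{3i})$ are the asymptotic directions of the
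curves. Call the entry $(i,l)$ \emph{active} if $\alpha_i\ne\alpha_l$. The Lax equation
\begin{equation}\label{Nwave}
 D_2[a_3,w]-D_3[a_2,w]+\bigl[[a_2,w]-c_2,[a_3,w]-c_3\bigr]=0
\end{equation}
is then the $N$-wave system on a constant background.

\begin{theorem}\label{th:det}
If the poles are simple, \eqref{Nwave} is a system with one equation and one unknown for each active entry. The
determinant of the symbol of its linearization on the main block is $\mathrm{const}\cdot P^e$. Here the constant
is nonzero, $e\ge1$, and $ed$ is the number of active entries in the main block.
\end{theorem}

\begin{proof}
Only the active entries of $w$ occur in~\eqref{Nwave}. By the second line of~\eqref{zc}, the inactive entries of the
left-hand side vanish identically. The principal symbol is diagonal, with the nonzero entries
\begin{equation}\label{symbol}
 (p_2-\alpha_{2i}p_1)(\alpha_{3i}-\alpha_{3l})-(p_3-\alpha_{3i}p_1)(\alpha_{2i}-\alpha_{2l}).
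\end{equation}
So the degree of the determinant $\Delta(p)$ is the number of active entries in the main block. This number is
positive. Otherwise all $\alpha_i$ would coincide, the functions $A_j-\alpha_{ji}A_1$ would have no poles, and $X$,
$X'$ would be parallel lines.

Let $P(p)\ne0$, and let $we^{t\cdot p}$ solve the linearized equation in the main block. Put $u_j=[a_j,w]$ and
$Y_j=p_j-T_j$, where in~\eqref{T} we set $\partial_1=p_1$ and $S=k$. The linearized equation reads $Y_2u_3=Y_3u_2$.
Since $P(p_1,T_2,T_3)=0$ and $P(p)\neq0$, we have $1=Q_2Y_2+Q_3Y_3$ with polynomials $Q_j$ in $T_2,T_3$. The matrix
polynomial $h(k)=Q_2u_2+Q_3u_3$ therefore satisfies
\[
 u_j=Y_jh=(p_j-p_1a_j)h-[c_j,h]-k[a_j,h],\qquad j=2,3 .
\]
Suppose that $h\neq0$, with leading term $h_\nu k^\nu$. The terms with $k^{\nu+1}$ give $[a_j,h_\nu]=0$. So $h_\nu$
is a direct sum of square blocks $h^\alpha$, one for each direction $\alpha=(1,\alpha_2,\alpha_3)$. The inactive part
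of the terms with $k^\nu$ gives
\[
 (p_j-\alpha_jp_1)h^\alpha=[c_j^\alpha,h^\alpha],\qquad j=2,3,
\]
where $c_j^\alpha$ is the corresponding diagonal block of $c_j$. Thus for some $\alpha$ both numbers
$p_j-\alpha_jp_1$ belong to a fixed finite set. This confines $p$ to finitely many lines. Off these lines and off
$\Sigma$ we get $h=0$, hence $u_2=u_3=0$, and so $\Delta(p)\neq0$. Every component of $\{\Delta=0\}$ is a surface, so
this set equals $\Sigma$.
\end{proof}

\subsubsection{An elliptic identity}
Let $A_1^2-A_2^2=\lambda_2$ and $A_1^2-A_3^2=\lambda_3$, with distinct nonzero constants $\lambda_j$. The spectrum is
an elliptic curve with the four directions $(1,\pm1,\pm1)$. For two of its points $x$, $y$ and $p=x-y$, the number
$\theta=x_j^2-y_j^2$ does not depend on $j$. Moreover,
$\theta^2(p_1^{-2}-p_j^{-2})=4\lambda_j+p_j^2-p_1^2$ for $j=2,3$. Eliminating $\theta$, we obtain the identity
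\begin{equation}\label{ell}
 (p_2^2-p_1^2)(p_3^2-p_1^2)(p_3^2-p_2^2)+4\lambda_3p_3^2(p_2^2-p_1^2)-4\lambda_2p_2^2(p_3^2-p_1^2)=0 .
\end{equation}
Here~\eqref{Nwave} has twelve unknowns. The product of the forms~\eqref{symbol} is, up to a constant, the square of a
product of six distinct linear forms. Hence $e\le2$, the identity~\eqref{ell} is irreducible, and $\Delta$ is
proportional to the square of its left-hand side.

\subsubsection{Two negative times}
For $X=\{(z,z^{-1},0)\}$ and $X'=\{(z,0,z^{-1})\}$ the identity gives the equation
\begin{equation}\label{neg}
 \partial_1\partial_2\partial_3B=\partial_2B+\partial_3B .
\end{equation}
With $\partial_{2,3}=\frac12(\partial_{t_{-1}}\mp i\partial_{x_{-1}})$ this is Eq.~(2.9) of~\cite{P26}, whose
nonlinear counterpart was left implicit there. The poles are simple, and the directions are the coordinate axes,
with multiplicities $(n_1,n_2,n_3)=(2,1,1)$. So Theorem~\ref{th:det} gives a closed system with ten unknowns and
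$e=1$.

In the original coordinates it is easiest to write the three-wave system in the classical Darboux form and to check
the linearization directly. Let $\beta_{ij}$, $i\ne j$, be matrices of size $n_i\times n_j$. The linear problem
$\partial_j\phi_i=\beta_{ij}\phi_j$ has the compatibility conditions
\begin{equation}
 \partial_l\beta_{ij}=\beta_{il}\beta_{lj},\qquad \{i,j,l\}=\{1,2,3\}.
\end{equation}
They have the constant solution $\beta_{12}=\beta_{21}^T=e_1$, $\beta_{13}=\beta_{31}^T=e_2$,
$\beta_{23}=\beta_{32}=0$, where $e_1,e_2$ is the standard basis of $\C^2$. Denote first variations by a dot. Then
\[
 \partial_1\dot\beta_{23}=\dot\beta_{21}e_2+e_1^T\dot\beta_{13},\qquad
 \partial_3\dot\beta_{21}=\dot\beta_{23}e_2^T,\qquad \partial_2\dot\beta_{13}=e_1\dot\beta_{23},
\]
so $\dot\beta_{23}$ obeys~\eqref{neg}.

\subsection{(3+1)-dimensional systems}\label{sec:3+1}
Consider any surface in $\mathbb P^3$ that is swept out by lines and is not a cone (planes count as cones). Let $P$
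be its irreducible equation, of degree $d$. Then $\Sigma=\{P=0\}\subset\C^4$ is not a cylinder. In general
coordinates the lines are
\begin{equation}\label{ruled}
 p_j=f_{j1}(z)p_1+f_{j2}(z)p_2,\qquad j=3,4,
\end{equation}
where the $f_{ji}$ are meromorphic functions on a compact Riemann surface $\Gamma$. Let $\F$ be the function field of
$\Gamma$, let $\Oo=\F[A_1,A_2]$ be the polynomial algebra, and put $A_j=f_{j1}A_1+f_{j2}A_2$ for $j=3,4$. If $\F$ is
central, then by~\eqref{tensor} the identities are exactly the multiples of $P$. So $P$ is an identity with three
generators.

Choose $k$ so that all $f_{ji}\in H(D)$. Let $F_{ji}(k)=a_{ji}k+c_{ji}$ be the matrices of Lemma~\ref{lem:pencil},
tensored with the $2\times2$ unit matrix. Below, $i=1,2$ and $j=3,4$, and all sums without limits run over $i$. For
matrices $w_1,\dots,w_{d+1}$ of size $2N$ and for $1\le m\le d$, consider the system
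\begin{equation}\label{sys3}
\begin{gathered}
 {}[a_{ji},w_{m+1}]+[c_{ji},w_m]=[a_{ji},w_1]w_m,\\
 \partial_jw_m=\sum\bigl((\partial_iw_{m+1})a_{ji}+(\partial_iw_m)c_{ji}-(\partial_iw_1)a_{ji}w_m\bigr),
\end{gathered}
\end{equation}
and the operators with spectral parameter $k$
\begin{equation}\label{L3}
 L_j=\partial_j-\sum\bigl(F_{ji}(k)-[a_{ji},w_1]\bigr)\partial_i+\sum a_{ji}(\partial_iw_1).
\end{equation}

\begin{theorem}\label{th:3+1}
Statements {\rm(a)--(d)} of Theorem~\ref{th:2+1} hold for the system~\eqref{sys3}, the operators~\eqref{L3} and the
equation $P$ of the ruled surface. The main block is now the whole matrix.
\end{theorem}

\begin{proof}
Put $\Mo_jW=\partial_jW-\sum(\partial_iW)F_{ji}(k)$. For $W=1+\sum_mw_mk^{-m}$, the system says that
\begin{equation}\label{gen3}
 [F_{ji},W]=[a_{ji},w_1]W,\qquad \Mo_jW=-\sum(\partial_iw_1)a_{ji}W
\end{equation}
hold up to $O(k^{-d-1})$.

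(a) The operators $L_j^0=\partial_j-\sum F_{ji}\partial_i$ commute. Put $\widetilde F_{ji}=F_{ji}-[a_{ji},w_1]$, and
compute modulo $O(k^{-d-1})$. The first equation in~\eqref{gen3} is $\widetilde F_{ji}W=WF_{ji}$. Its derivative is
\[
 \widetilde F_{ji}\partial_iW=(\partial_iW)F_{ji}+[a_{ji},\partial_iw_1]W .
\]
Together with the second equation in~\eqref{gen3}, these give $L_j\circ W=W\circ L_j^0$. So
$L_j=WL_j^0W^{-1}+O(k^{-d-1})$, and hence $[L_3,L_4]=O(k^{-d})$. This commutator is polynomial in $k$, so it vanishes.

(b) Repeat the proof of Theorem~\ref{th:2+1}(b) with $T_i=\partial_i$ and $T_jw=\sum(\partial_iw)F_{ji}(S)$.
By~\eqref{spec}, for general numerical values of $S,\partial_1,\partial_2$ these operators are simultaneously
diagonalizable, with joint eigenvalues satisfying~\eqref{ruled}. Hence $P(T)=0$.

(c) For $\xi\in\C^2$, let $p(z,\xi)$ be the point~\eqref{ruled} with $(p_1,p_2)=\xi$. Let $Z$ be the set of
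Lemma~\ref{lem:data} for the functions $k,\xi_1,\xi_2$. Given a bounded $2\times2$ matrix function $\beta$ on $Z$,
define on the circle $|\kappa|=R_1$
\[
 b(\kappa,t)=\sum_{k(z)=\kappa}\psi(z)\psi^*(z)\otimes\bigl\langle\beta(z,\xi)e^{t\cdot p(z,\xi)}\bigr\rangle ,
\]
where the brackets denote the average over the torus of $\xi$. By~\eqref{spec}, $[F_{ji},b]=0$ and $\Mo_jb=0$. In
$L^2$ of the circle, let $\Pi$ be the projection onto the negative powers of $k$, and let $\res$ denote the
coefficient of $k^{-1}$. For bounded $t$ and small $\varepsilon$, the equation
\begin{equation}\label{RH}
 W=1+\varepsilon\Pi(Wb)
\end{equation}
has a unique solution in $L^2$. It is holomorphic in $(t,\varepsilon)$, and $w_1=\varepsilon\res(Wb)$. Since
$k\Pi(Y)=\Pi(kY)+\res Y$, we find
\begin{align*}
 [F_{ji},W]&=[a_{ji},w_1]+\varepsilon\Pi\bigl([F_{ji},W]\,b\bigr),\\
 \Mo_jW&=-\sum(\partial_iw_1)a_{ji}+\varepsilon\Pi\bigl((\Mo_jW)\,b\bigr).
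\end{align*}
Uniqueness now gives~\eqref{gen3}, and so~\eqref{sys3}. Moreover,
\[
 w_1=\varepsilon\int_Zk\,\psi\psi^*\otimes\beta\,e^{t\cdot p}\,d\sigma+O(\varepsilon^2).
\]
Choose $R_1$ so that the relevant entry $\chi$ of $\psi\psi^*$ has no zeros on $Z$. Take the relevant entry of $\beta$
equal to $\rho/(k\chi)$, with $\rho$ from Lemma~\ref{lem:data}. This proves (c).

(d) For $s=1,2$ let $b_s=\psi(z_s)\psi^*(z_s)\otimes\beta_se^{t\cdot p(z_s,\xi_s)}$, with $\kappa_1\ne\kappa_2$ and
constant matrices such that $[\beta_1,\beta_2]\neq0$. Work modulo $\varepsilon_1^2$ and $\varepsilon_2^2$, and
replace~\eqref{RH} by
\[
 W=1+\sum_{s=1}^{2}\frac{\varepsilon_sW(\kappa_s)\,b_s}{k-\kappa_s} .
\]
The product $\varepsilon_sW$ is regular at $\kappa_s$, and two iterations give the unique solution. The computation
in (c) remains valid, with $k/(k-\kappa_s)=\kappa_s/(k-\kappa_s)+1$ in place of the formula for $k\Pi$. So $W$
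satisfies~\eqref{gen3}. The coefficient of $\varepsilon_1\varepsilon_2$ in $w_1$ is
$[b_1,b_2]/(\kappa_2-\kappa_1)$, which is unbounded as $z_2\to z_1$. Since $\Sigma$ is not a cylinder, the sum of the
two frequencies does not lie on $\Sigma$ in general. We conclude as in Theorem~\ref{th:2+1}(d).
\end{proof}

For the quadric $p_3=kp_1$, $p_4=kp_2$ we have $N=1$. Eliminating $w_2$ from~\eqref{sys3} then gives
\[
 \partial_2\partial_3w_1-\partial_1\partial_4w_1+[\partial_1w_1,\partial_2w_1]=0,
\]
which is the self-dual Yang--Mills equation. For an example of higher genus, let central elements $x$, $y$ satisfy
$x^r+y^r=1$ with $r\ge3$, and put $A_3=xA_1$, $A_4=yA_2$. The identity gives
\begin{equation}
 \bigl(\partial_2^r\partial_3^r+\partial_1^r\partial_4^r-\partial_1^r\partial_2^r\bigr)B=0 .
\end{equation}
Its lines are parametrized by a curve of genus $(r-1)(r-2)/2$, so they admit no rational parametrization.
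Nevertheless, the Lax pair~\eqref{L3} is linear in the spectral parameter.

\section{Concluding remarks}

The answer to the question of~\cite{P07} about three generators depends on the kind of identity. There are none in
the scalar case. In the matrix case they come from a surface and a curve. With central elements they include the
equations of all ruled surfaces other than cones, and these do lead to (3+1)-dimensional systems with Lax pairs. For
two generators, the passage to a nonlinear system is possible without any restriction on the spectral curve.

The results have the following limits. The times are complex, and solutions are constructed for small data on bounded
domains. Real forms and decay at infinity are not studied. The systems~\eqref{sys2} and~\eqref{sys3} contain
auxiliary unknowns, and we have obtained a system with as many equations as unknowns only in the setting of
Theorem~\ref{th:det}. We do not claim that the matrix identities with three generators, such as~\eqref{schr}, have
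nonlinear counterparts, nor that other identities with central elements do. Identities containing similarity
transformations, which lead to lattice equations~\cite{Toda,Hir}, are not considered here.

\end{document}
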